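# Efficient g-Formulas and Optimal Adjustment for Joint Interventions under Causal Sufficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal directed acyclic graph (DAG) usually offers many ways to estimate the mean outcome under an intervention. For a single treatment, it is known which variables an efficient estimator needs, which adjustment set is best, and when adjustment is efficient. We study these questions for joint interventions, in the nonparametric model without hidden variables. We group the variables into blocks so that the efficient influence function has one term per block. This yields a complete graphical description of the informative variables and an efficient g-formula that uses no others. We then give a sound and complete polynomial-time test for whether a time-dependent adjustment set can attain the semiparametric efficiency bound, which solves an open problem of Rotnitzky and Smucler (2020). They also asked when an optimal time-dependent adjustment set exists. Among sequential back-door sets, we show that only one candidate needs to be examined, and that for two treatments it is optimal exactly when one d-separation holds. For three treatments, the existence problem is coNP-hard.

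**Keywords:** causal inference, semiparametric efficiency, joint intervention, time-dependent confounding, covariate adjustment

## 1. Introduction

A causal DAG specifies how a set of variables responds to interventions. When every variable in the graph is observed, the mean of an outcome under an intervention is given by the g-formula (Robins, 1986). The conditional independences of the graph make many other formulas equally valid. These formulas involve different variables, and their estimators have different variances.

We focus on joint interventions, which set several treatments at once. A covariate may then be affected by one treatment and confound the next, so adjustment has to proceed in stages. Three questions arise.

- **Measurement.** Which variables can be left unmeasured without losing efficiency?
- **Efficiency.** When does some time-dependent adjustment set attain the semiparametric bound?
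- **Optimality.** When is one time-dependent adjustment set at least as good as all others, under every law?

For a single treatment, the first question was answered by Guo, Perković and Rotnitzky (2023), and the other two by Rotnitzky and Smucler (2020). The latter authors showed that an optimal set need not exist for two treatments. They listed the second and third questions as open problems, together with the question of when an optimal set is time independent.

We answer the first two questions completely, for any number of treatments (Theorems 6 and 11). For the third, we consider sets that satisfy the sequential back-door criterion of Pearl and Robins (1995). We reduce the problem to one explicit candidate, solve it for two treatments, and determine when an optimal set is time independent. We also prove that the problem is coNP-hard for three treatments, both for this class and for the class of all valid sets (Theorem 12). Hence no criterion that can be checked in polynomial time exists in general, unless P = NP.

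Our block-recursive presentation and its terminology follow the work of Guo and Perković (2022) on linear models. They group the variables into *buckets* with common external parents and write the model as one regression per bucket. The buckets contribute orthogonally to the variance, so estimators can be compared by a projection within each bucket, and constraints inside a bucket turn out to be irrelevant. They remark that such constraints can matter once linearity is dropped. We identify buckets with similar properties in the nonparametric model, and we also make a blockwise comparison over the stages of a sequential adjustment.

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 constructs the buckets and the efficient g-formula. Section 5 decomposes the variance of sequential adjustment, and Section 6 treats efficiency and optimality. An example is given in Section 7. Some proofs are deferred to the Appendix.

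## 2. Related work

Henckel, Perković and Maathuis (2022) characterized the optimal adjustment set in linear models. Rotnitzky and Smucler (2020) showed that this set remains optimal in the nonparametric model with one treatment, and determined when it is efficient. For several treatments, they gave sufficient conditions under which adding or deleting covariates lowers the variance. Our Proposition 9 and Lemma 10 use the same two mechanisms. Adenyo et al. (2024) obtained an optimal choice by enlarging the class of formulas, so that a covariate may be discarded at a later stage. Their results do not decide whether an optimal set exists in the original sense.

Guo, Perković and Rotnitzky (2023) characterized the uninformative variables for one treatment, with separate criteria for baseline covariates and mediators. Their criteria rest on telescoping in the efficient influence function, and so do our buckets. Theorem 6 gives a single criterion for any number of treatments, with a different proof of completeness. They also describe the marginal model of the informative variables, which we do not attempt.

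With hidden variables, optimal adjustment for one treatment is studied by Smucler, Sapienza and Rotnitzky (2022) and Runge (2021). Tangent spaces in such models are studied by Phung and Shpitser (2026) and Nabi, Guo and Liu (2026). The regime indicator used below is a standard device; see Dawid and Didelez (2010).

## 3. Causal graphs, interventional means and influence functions

### 3.1 Graphs and the model

Let $\mathcal G$ be a DAG on a finite set $V$, with a variable $X_v$ at each vertex. The treatments $A=(A_1,\dots,A_K)$ are listed in topological order and are ancestors of the outcome $Y\notin A$. Each treatment takes finitely many values, at least two. The other variables are real valued. We use $A_k$ and $Y$ for both vertices and variables, and write $A_{[k]}=\{A_1,\dots,A_k\}$.

Parents and ancestors are denoted by $\mathrm{Pa}$ and $\mathrm{An}$, and $\mathrm{Fa}(v)=\mathrm{Pa}(v)\cup\{v\}$. A vertex is its own ancestor and descendant. The subgraph induced by $U$ is $\mathcal G_U$. Let
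$$D=\mathrm{An}(Y,\mathcal G_{V\setminus A}).$$
All parents of vertices in $D$ lie in $D\cup A$.

We write $S\perp_{\mathcal G}S'\mid C$ for d-separation, where members of $C$ are dropped from $S$ and $S'$. It holds exactly when $C$ separates $S$ from $S'$ in the moral graph of $\mathrm{An}(S\cup S'\cup C)$ (Lauritzen, 1996). It has the weak union, contraction, intersection and composition properties.

Fix treatment values $a$. The model $\mathcal P$ consists of the laws $P$ that are Markov to $\mathcal G$, have $\mathbb E Y^2<\infty$, and have each $P(A_k=a_k\mid X_{\mathrm{Pa}(A_k)})$ bounded away from zero. We call the conditional law of a vertex given its parents its *mechanism*. Let $Q$ be obtained from $P$ by replacing the mechanism of each $A_k$ with the point mass at $a_k$. The target is $\Psi=\mathbb E_Q Y$. Expectations without a subscript are under $P$.

### 3.2 The efficient influence function

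The density $r=dQ/dP$ is bounded. For $S\subseteq V$, put
$$r_S=\mathbb E[r\mid X_S],\qquad b_S=\mathbb E_Q[Y\mid X_S],\qquad M_S=\mathbb E[rY\mid X_S]=r_Sb_S .$$
Both $r_S$ and $M_S$ vanish unless the treatments in $S$ take their assigned values.

The tangent space of $\mathcal P$ is the orthogonal sum, over $v\in V$, of the functions of $X_{\mathrm{Fa}(v)}$ with mean zero given $X_{\mathrm{Pa}(v)}$ (see Rotnitzky and Smucler, 2020). The derivative of $\Psi$ along such a function $h$ is $\mathbb E[rYh]$ if $v\in D$, and zero otherwise. The efficient influence function is therefore the orthogonal sum
$$\varphi=\sum_{v\in D}\varphi_v,\qquad \varphi_v=M_{\mathrm{Fa}(v)}-M_{\mathrm{Pa}(v)}=r_{\mathrm{Pa}(v)}\big(b_{\mathrm{Fa}(v)}-b_{\mathrm{Pa}(v)}\big).\tag{1}$$
The efficiency bound is $\operatorname{var}\varphi$. A vertex $j$ is *uninformative* if, for every $P\in\mathcal P$, $\varphi$ is almost surely a function of $X_{V\setminus\{j\}}$. Otherwise it is *informative*.

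### 3.3 Removable vertices

Let $\mathcal G^F$ be $\mathcal G$ with an extra vertex $F$ and edges $F\to A_k$ for all $k$. For $S'\subseteq S\subseteq D\cup A$, write $S'\preceq S$ if $S\setminus S'\subseteq D\setminus\{Y\}$ and
$$S\setminus S'\perp_{\mathcal G^F}F\mid S',\qquad S\setminus S'\perp_{\mathcal G_D}Y\mid S'\cap D .$$
The second condition is void if $Y\in S'$. A vertex $s$ is *removable* from $S$ if $S\setminus\{s\}\preceq S$. Let $[S]$ be what remains of $S$ after all its removable vertices are deleted.

**Lemma 1.**

(a) If $S'\preceq S$, then $M_S=M_{S'}$ for every $P\in\mathcal P$.

(b) The relation $\preceq$ is transitive, and $[S]\preceq S$.

(c) Let $v\in D$, and let $U\subseteq D\cup A$ contain no descendant of $v$. If $\mathrm{Pa}(v)\preceq U$, then $\mathrm{Fa}(v)\preceq U\cup\{v\}$.

### 3.4 Binary laws

Call a law *binary* if every variable takes two values, coded 0 and 1, and every configuration has positive probability. The value $a_k$ is coded as 1. For every DAG there is a binary law whose conditional independences are exactly its d-separations (Meek, 1995).

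For a function $f$ of binary variables, let $\Delta_sf=f|_{x_s=1}-f|_{x_s=0}$ and $\Delta_R=\prod_{s\in R}\Delta_s$. We say that $f$ is *free of* $x_s$ if $\Delta_sf=0$. Note that $\Delta_RM_S=0$ unless $R\subseteq S$.

**Lemma 2.** Let $s\in S\setminus A$. If $r_S$ is free of $x_s$ at every binary law, then $s\perp_{\mathcal G^F}F\mid S\setminus\{s\}$.

Given a topological order and $u\in D$, let $W(u)$ be the set of vertices of $D$ that precede $u$ and have a child in $D$ after $u$.

**Lemma 3.** Let $u\in D$, $W=W(u)$ and $w\in\{0,1\}^W$. The vertices of $D$ after $u$ can be given deterministic mechanisms under which $Y=X_u\mathbb 1\{X_W=w\}$. With this choice,
$$M_{\mathrm{Fa}(u)}=x_u\,g_w,\qquad g_w:=r_{\mathrm{Pa}(u)}\,Q(X_W=w\mid X_{\mathrm{Pa}(u)}).$$
Consider a linear identity among functions $M_S$ whose sets $S$ contain no vertex after $u$. If it holds at all binary laws, then it still holds with these mechanisms.

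The three lemmas are proved in Appendix A.

## 4. Block-recursive representation

In this section we collect the terms of (1) into blocks that cannot be simplified further. For $u\in D$, let $H(u)=[\mathrm{Fa}(u)]$. This set contains $u$, because either $u=Y$ or $u$ has a directed path to $Y$ in $\mathcal G_D$. Thus $u$ is the last vertex of $H(u)$ in any topological order.

**Definition 4 (Buckets).** For each $u\in D$ such that $H(u)=\mathrm{Pa}(v)$ for some $v\in D$, choose one such $v$ and link $u$ to it. Each vertex has at most one incoming and one outgoing link, so the links partition $D$ into chains, called *buckets*. For a bucket $B=(u_1,\dots,u_l)$, its *tail* is $T(B)=\mathrm{Pa}(u_1)$ and its *head* is $H(B)=H(u_l)$. Put $B^*=B\cap H(B)$.

By Lemma 1, the sum (1) telescopes along each bucket:
$$\varphi=\sum_B\big(M_{H(B)}-M_{T(B)}\big).\tag{2}$$
Different buckets have different heads. Moreover, no head equals a tail, since otherwise the last vertex of that bucket would have an outgoing link.

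**Proposition 5.** For every bucket $B$:

(a) $T(B)$ is the set of parents of $B$ outside $B$, and it contains no descendant of $B$.

(b) $B^*$ contains every vertex of $B$ that has a child in $D\setminus B$. It contains $Y$ if $Y\in B$.

(c) $M_{B^*\cup T(B)}=M_{H(B)}$.

The proof is in Appendix B. We can now answer the first question.

**Theorem 6 (Informative variables and the efficient g-formula).** The set of informative vertices is
$$V^*=\bigcup_B\big(H(B)\cup T(B)\big).$$
For every $P\in\mathcal P$,
$$\Psi=\int y\,\prod_BP\big(dx_{B^*}\mid x_{T(B)}\big)\Big|_{x_A=a}.\tag{3}$$
Regarded as a functional of an unrestricted law of $X_{V^*}$, the right-hand side has influence function $\varphi$ at every $P\in\mathcal P$.

Thus (3) is an efficient formula, and no variable in it can be spared. The set $V^*$ is computed with $O(|V|^2)$ d-separation queries.

*Proof.* By Proposition 5(a), the mechanisms of a bucket multiply to $P(dx_B\mid x_{T(B)})$. By part (b), the variables in $B\setminus B^*$ occur in no other factor of the g-formula. Integrating them out gives (3).

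A perturbation of $P$ with score $h$ changes the factor of $B$ with conditional score $h_B=\mathbb E[h\mid X_{B^*\cup T(B)}]-\mathbb E[h\mid X_{T(B)}]$. The derivative of (3) is
$$\sum_B\mathbb E[rYh_B]=\sum_B\mathbb E\big[(M_{B^*\cup T(B)}-M_{T(B)})\,h\big].$$
By Proposition 5(c) and (2), this equals $\mathbb E[\varphi h]$. Equation (2) also shows that vertices outside $V^*$ are uninformative.

It remains to show that every $j\in V^*$ is informative. Fix a topological order. Let $u$ be the latest vertex that occurs together with $j$ in a head or a tail; possibly $u=j$. Let $\mathcal S$ be the family of heads and tails that contain both $j$ and $u$. Each of them has last vertex $u$, so at most one is a head. It suffices to find a set $R\supseteq\{j,u\}$ and a binary law with $\Delta_R\varphi\ne0$. Only members of $\mathcal S$ contribute to $\Delta_R\varphi$.

*Case 1: some tail $T=\mathrm{Pa}(v)$ is maximal in $\mathcal S$ under inclusion.* Take $R=T$. Since no head equals a tail, $\Delta_R\varphi=-c\,\Delta_TM_T$ for an integer $c\ge1$. Let $X_v=\prod_{t\in T}X_t$, copy $X_v$ along a directed path in $D$ to $Y$, and let all other variables be independent fair coins. Then $M_T=2^{|T\cap A|}\prod_{t\in T}x_t$, so $\Delta_TM_T\neq0$. By continuity, the same holds at nearby binary laws.

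*Case 2: no tail is maximal.* Then $\mathcal S$ contains the head $H=H(u)$, and every tail in $\mathcal S$ is a proper subset of $H$. Write $W=W(u)$ and $R_0=H\cap(A\cup W\cup\{u\})$. A tail in $\mathcal S$ is the parent set of a child of $u$ in $D$, so it lies in $R_0$.

If $R_0=H$, put $R=H$. Otherwise choose $s\in H\setminus R_0$, taking $s=j$ if $j\notin R_0$, and put $R=R_0\cup\{s\}$. In either case $R$ contains $j$ and $u$ and lies in no tail of $\mathcal S$. Hence $\Delta_R\varphi=\Delta_RM_{\mathrm{Fa}(u)}$.

Now apply Lemma 3. The function $x_ug_w$ vanishes unless the coordinates in $R_0$ take one particular value. Therefore $\Delta_{R_0}M_{\mathrm{Fa}(u)}$ equals $\pm g_w$ evaluated at that value, which is not identically zero. This settles the case $R=R_0$. In the other case, it suffices to find a binary law and a $w$ for which $g_w$ depends on $x_s$.

Suppose there are none. Summing over $w$ shows that $r_{\mathrm{Fa}(u)}=r_{\mathrm{Pa}(u)}$ is always free of $x_s$. By Lemma 2, $s\perp_{\mathcal G^F}F\mid\mathrm{Fa}(u)\setminus\{s\}$. Dividing $g_w$ by $r_{\mathrm{Pa}(u)}$ shows that, at every binary law,
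$$b_{\mathrm{Fa}(u)}=\sum_w\mathbb E_Q[Y\mid X_u,X_W=w]\;Q(X_W=w\mid X_{\mathrm{Pa}(u)})$$
is free of $x_s$ on the support of $Q$. Every binary law Markov to $\mathcal G_D$ arises as the law of $X_D$ under some $Q$. Meek's theorem then gives $s\perp_{\mathcal G_D}Y\mid(\mathrm{Fa}(u)\cap D)\setminus\{s\}$. So $s$ is removable from $\mathrm{Fa}(u)$, which contradicts $s\in H$. ∎

**Remark.** The proof shows that $V^*$ is determined by $\Psi$ on binary laws. If the graph is known only up to a class of Markov equivalent DAGs that agree on $\Psi$, as in Guo and Perković (2022), then $V^*$ can be computed from any member of the class.

## 5. Sequential adjustment

### 5.1 Adjustment sets and stages

Let $Z=(Z_1,\dots,Z_K)$ be disjoint subsets of $V\setminus(A\cup\{Y\})$, and let $Z_{[k]}=Z_1\cup\dots\cup Z_k$. Define
$$\pi_k=P(A_k=a_k\mid X_{Z_{[k]}},A_{[k-1]}=a_{[k-1]}),\qquad\lambda_k=\prod_{i\le k}\frac{\mathbb 1\{A_i=a_i\}}{\pi_i},$$
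with $\lambda_0=1$. Put $m_{K+1}=Y$, $m_k=\mathbb E[m_{k+1}\mid X_{Z_{[k]}},A_{[k]}=a_{[k]}]$ and $m_0=\mathbb E\,m_1$.

Following Rotnitzky and Smucler (2020), $Z$ is *valid* if $m_0=\mathbb E_QY$ throughout the model, also when $Y$ is replaced by a bounded function of it. Nonparametric estimators of $m_0$ have influence function and variance
$$\psi_Z=\sum_{k=0}^K\lambda_k(m_{k+1}-m_k),\qquad\sigma_Z^2=\operatorname{var}\psi_Z .$$
A valid $Z$ is *efficient* if $\sigma^2_Z=\operatorname{var}\varphi$ throughout the model. Since $\varphi$ is the projection of $\psi_Z$ onto the tangent space, this is equivalent to $\psi_Z=\varphi$. A set is *optimal* within a class if it minimizes $\sigma_Z^2$ over that class for every $P\in\mathcal P$.

The *stage* $\kappa(v)$ of a vertex is the largest $k$ such that $A_k\in\mathrm{An}(v)$, or 0 if there is none. Put
$$N_k=\{v\in V:\kappa(v)<k\},\qquad D_k=\{v\in D:\kappa(v)=k\},$$
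$$O_k=\{v\in D\cap N_k:\ v\text{ has a child in }D\setminus N_k\}.$$
Also put $O_{K+1}=\{Y\}$ and $O_{[k]}=O_1\cup\dots\cup O_k$. Note that $O_0=\emptyset$ and $O_{k+1}\subseteq O_k\cup D_k$.

**Definition 7.** $Z$ is a *sequential back-door set* if, for $k=1,\dots,K$,
$$Z_{[k]}\subseteq N_k\qquad\text{and}\qquad A_k\perp_{\mathcal G}O_k\mid Z_{[k]}\cup A_{[k-1]}.\tag{4}$$
We denote by $O$ the sequential back-door set with $Z_{[k]}=O_{[k]}$ for all $k$.

This is the criterion of Pearl and Robins (1995). They state it as a separation of $A_k$ from $Y$, after deleting the edges out of $A_k$ and into later treatments. The two forms agree. An open path from $A_k$ to $Y$ in that graph leaves $N_k$ only once, at a vertex of $O_k$, and is directed from there on. Conversely, every open path to $O_k$ extends to $Y$ in this way.

### 5.2 A blockwise variance formula

Let $\beta_k=\mathbb E_Q[Y\mid X_{O_k}]$ for $0\le k\le K+1$. Under $Q$, conditioning further on vertices of $D\cap N_k$ does not change $\beta_k$. Let $h_k=\operatorname{var}_Q(\beta_{k+1}\mid X_{O_k})$.

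**Lemma 8.** Given $X_{N_k\cup A_{[k]}}$, on the event $A_{[k]}=a_{[k]}$, the vector $X_{D_k}$ has law $Q(\cdot\mid X_{O_k})$ under both $P$ and $Q$. In particular, $\beta_{k+1}$ has conditional mean $\beta_k$ and conditional variance $h_k$.

*Proof.* The set $N_k\cup A_{[k]}$ is ancestral and disjoint from $D_k$. The parents of $D_k$ outside $D_k$ lie in $O_k\cup A_{[k]}$. The mechanisms of $D_k$ are the same under $P$ and $Q$. ∎

**Proposition 9.** A sequential back-door set $Z$ is valid, and
$$\sigma_Z^2=\sum_{k=0}^K\mathbb E[\lambda_k^2h_k]+\sum_{k=1}^K\mathbb E\big[\lambda_{k-1}^2(\pi_k^{-1}-1)(\beta_k-m_k)^2\big].\tag{5}$$
If $O_k\subseteq Z_{[k]}$ for all $k$, then $m_k=\beta_k$ and the second sum vanishes.

*Proof.* Backward induction with Lemma 8 and (4) gives
$$m_k=\mathbb E[\beta_k\mid X_{Z_{[k]}},A_{[k-1]}=a_{[k-1]}],$$
and hence $m_0=\Psi$. The same argument applies to any bounded function of $Y$.

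The terms of $\psi_Z$ are orthogonal, so $\sigma_Z^2=\sum_k\mathbb E[\lambda_k^2(m_{k+1}^2-m_k^2)]$. By Lemma 8, $\mathbb E[\lambda_k^2h_k]=\mathbb E[\lambda_k^2(\beta_{k+1}^2-\beta_k^2)]$. Subtracting and summing by parts gives
$$\sigma_Z^2-\sum_{k=0}^K\mathbb E[\lambda_k^2h_k]=\sum_{k=1}^K\mathbb E\big[(\lambda_k^2-\lambda_{k-1}^2)(\beta_k^2-m_k^2)\big].$$
By (4), $\lambda_k^2$ can be replaced on the right by $\lambda_{k-1}^2/\pi_k$. The formula for $m_k$ then allows $\beta_k^2-m_k^2$ to be replaced by $(\beta_k-m_k)^2$. ∎

Let $\lambda_k^O$ denote the weights of $O$.

**Lemma 10.** Let $Z$ be a sequential back-door set such that
$$A_i\perp_{\mathcal G}O_{[i]}\mid Z_{[i]}\cup A_{[i-1]}\tag{6}$$
for all $i\le k$. Then
$$\mathbb E[\lambda_k\mid X_{O_{[k]}\cup A_{[k]}}]=r_{O_{[k]}\cup A_{[k]}}=\lambda_k^O,$$
and so $\mathbb E[\lambda_k^2h_k]\ge\mathbb E[(\lambda_k^O)^2h_k]$. If (6) holds for all $i\le K$, then $\sigma_Z^2\ge\sigma_O^2$ for every $P\in\mathcal P$.

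*Proof.* Let $f$ be a bounded function of $X_{O_{[k]}}$. By (6), $\mathbb E[\lambda_kf]=\mathbb E[\lambda_{k-1}f]$. By Lemma 8, $f$ can then be replaced by $\mathbb E_Q[f\mid X_{O_{[k-1]}}]$. Induction gives $\mathbb E[\lambda_kf]=\mathbb E_Qf$, which is the first equality. Taking $Z=O$ gives the second. The inequalities follow from Jensen's inequality and (5). ∎

## 6. Efficiency theory

We now state the two main results on adjustment. Order $V$ by stage, and topologically within each stage. For $v\in D_k$, let
$$U_v=A_{[k]}\cup O_{[k]}\cup\{w\in D_k:\ w\text{ precedes }v\}.$$
This set contains $\mathrm{Pa}(v)$. It is the parent set that $v$ would have if the history used by $O$ were saturated.

**Theorem 11 (Efficient adjustment).** The following are equivalent.

(a) Some valid time-dependent adjustment set is efficient.

(b) $O$ is efficient.

(c) $\mathrm{Pa}(v)\preceq U_v$ for every $v\in D$.

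Condition (c) takes at most $2|D|$ d-separation queries. Part (a) ranges over all valid sets, whether or not they satisfy (4). An efficient set is optimal, so the theorem also decides whether an optimal set is efficient.

**Theorem 12 (Optimal adjustment).** Within the class of sequential back-door sets, the following hold.

(a) Every optimal set has $O_k\subseteq Z_{[k]}$ for all $k$. An optimal set exists if and only if $O$ is optimal.

(b) An optimal set with $Z_2=\dots=Z_K=\emptyset$ exists if and only if $D_1=\dots=D_{K-1}=\emptyset$.

(c) For $K=2$, an optimal set exists if and only if
$$A_2\perp_{\mathcal G}O_1\mid\mathrm{Pa}(A_1)\cup\{A_1\}\cup O_2.\tag{7}$$

(d) For $K=3$, deciding whether an optimal set exists is coNP-hard. This remains true within the class of all valid sets.

### 6.1 Efficiency of adjustment

Let $S_k=O_{[k]}\cup A_{[k]}$. By Lemmas 8 and 10,
$$\lambda_k^O(\beta_{k+1}-\beta_k)=M_{S_k\cup D_k}-M_{S_k}=\sum_{v\in D_k}\big(M_{U_v\cup\{v\}}-M_{U_v}\big).\tag{8}$$

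*Proof of Theorem 11.* Under (c), Lemma 1 shows that the summand of $v$ in (8) equals $\varphi_v$. Summing over $k$ gives $\psi_O=\varphi$, which is (b). Clearly (b) implies (a). Now suppose that $\psi_Z=\varphi$ at every binary law. We derive (c) in four steps.

*Step 1: matching the blocks.* The $k$th term of $\psi_Z$ is the monomial $A_1\cdots A_k$ times a function of the non-treatment variables. Likewise, $\varphi_v$ is the product of the treatments in $\mathrm{Pa}(v)$ times such a function. The coefficients of each monomial must agree. The $\varphi_v$ are orthogonal, and each is nonzero at some binary law. Hence, for every $v\in D$, we have $\mathrm{Pa}(v)\cap A=A_{[k]}$ for some $k=:\kappa'(v)$, and
$$\lambda_k(m_{k+1}-m_k)=\sum_{v:\,\kappa'(v)=k}\varphi_v.\tag{9}$$

*Step 2: $Z$ contains $O$.* Let the treatments be independent fair coins that affect nothing. Dividing (9) by $\lambda_k$ and summing gives, for $1\le k\le K$,
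$$\mathbb E[Y\mid X_{Z_{[k]}}]-\mathbb EY=\sum_{v:\,\kappa'(v)<k}\big(\mathbb E[Y\mid X_{\mathrm{Fa}(v)}]-\mathbb E[Y\mid X_{\mathrm{Pa}(v)}]\big).$$
This identity holds almost surely at limits of such laws as well.

Fix $v\in D$. Copy a fair coin $X_v$ along a directed path in $D$ to $Y$, and optionally along a second directed path that contains no treatment. Let all other variables be independent fair coins. The right-hand side is $X_v-\frac12$ if $\kappa'(v)<k$, and zero otherwise. The left-hand side is $X_v-\frac12$ if $Z_{[k]}$ meets the paths, and zero otherwise. We conclude:

- (i) If $\kappa'(v)<k$, then $Z_{[k]}$ meets every directed path from $v$ to $Y$ in $D$.
- (ii) If $\kappa'(v)\ge k$, then $Z_{[k]}$ meets no directed path from $v$ that is free of treatments.

It follows that $\kappa'$ is nondecreasing along the edges of $\mathcal G_D$. On a directed path from $A_i$ to $v\in D$, the last treatment has index at least $i$, so $\kappa'(v)\ge i$. Thus $\kappa'=\kappa$ on $D$. A vertex $w\in O_k$ starts a directed path to $Y$ whose other vertices lie in $D\setminus N_k$. By (i) and (ii), $w\in Z_{[k]}$.

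*Step 3: $Z$ can be replaced by $O$.* Applying $\Delta_Y$ to $\psi_Z=\varphi$ gives $\lambda_K=r_{\mathrm{Pa}(Y)}$. So $\lambda_K$ is free of every variable outside $D\cup A$.

Suppose that $Z_{[k]}\not\subseteq N_k$. Then for some $i\ge k$ there is a directed path from $A_i$ to $Z_{[i]}$ that contains no other treatment. Let $z$ be its first vertex in $Z_{[i]}$. By (ii), $z\notin D$. Transmit noisy copies of $A_i$ along the path, and let all other variables be independent fair coins. Then $\pi_i$ depends on $x_z$, while the other propensities are constant. So $\lambda_K$ depends on $x_z$, a contradiction.

Hence $O_{[k]}\subseteq Z_{[k]}\subseteq N_k$ for all $k$, so (4) and (6) hold and $m_k=\beta_k$. Take the conditional expectation of (9) given $X_{S_k\cup D_k}$. By Lemmas 8 and 10,
$$\lambda_k^O(\beta_{k+1}-\beta_k)=\sum_{v\in D_k}\varphi_v .$$

*Step 4: reading off the graph.* Compare the last display with (8). In both sums, the term of $v$ is a function of $X_{U_v\cup\{v\}}$ with mean zero given $X_{U_v}$. Martingale differences are unique, so
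$$M_{U_v\cup\{v\}}-M_{U_v}=M_{\mathrm{Fa}(v)}-M_{\mathrm{Pa}(v)}.$$
Note that $W=W(v)\subseteq U_v$. Use the mechanisms of Lemma 3 and apply $\Delta_v$. For every $w$, this gives
$$r_{U_v}\,\mathbb 1\{x_W=w\}=r_{\mathrm{Pa}(v)}\,Q(X_W=w\mid X_{\mathrm{Pa}(v)}).$$

Summing over $w$ gives $r_{U_v}=r_{\mathrm{Pa}(v)}$. By Step 1, $U_v\setminus\mathrm{Pa}(v)$ contains no treatment. Lemma 2 and the intersection property then give $U_v\setminus\mathrm{Pa}(v)\perp_{\mathcal G^F}F\mid\mathrm{Pa}(v)$.

Cancelling the weights shows that $X_W$ is determined by $X_{\mathrm{Pa}(v)}$ under $Q$. Since the law is binary, $W\subseteq\mathrm{Pa}(v)$. So every edge of $\mathcal G_D$ from a predecessor of $v$ to $v$ or a later vertex starts in $\mathrm{Pa}(v)$. Therefore $\mathrm{Pa}(v)\cap D$ separates the other predecessors from $Y$ in $\mathcal G_D$. This proves (c). ∎

### 6.2 A linear competitor

To show that $O$ is not optimal, we need a law under which another set does better. When the treatments depend weakly on their parents, the comparison reduces to linear projections.

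**Lemma 13.** Let $Z$ be a sequential back-door set and let $U\subseteq N_K\setminus A$. Suppose that:

- (i) every vertex of $(U\cap Z_{[K]})\setminus O_{[K]}$ lies in $Z_{[k]}\cap\mathrm{Pa}(A_k)$ for some $k<K$;
- (ii) there are $x\in\mathrm{Pa}(A_K)$ and $w\in O_{[K]}$, both in $U\setminus Z_{[K]}$, that are equal or d-connected in $\mathcal G_U$ given $U\cap Z_{[K]}$.

Then $\sigma_Z^2<\sigma_O^2$ for some $P\in\mathcal P$.

*Proof.* Give $X_U$ a centered, nondegenerate Gaussian law faithful to $\mathcal G_U$; such a law exists (Spirtes, Glymour and Scheines, 2000). Let the other non-treatment variables, including $Y$, be independent standard normal. For a linear function $\ell_k$ of the non-treatment parents of $A_k$, set
$$P(A_k=a_k\mid X_{\mathrm{Pa}(A_k)})=\tfrac12+\tfrac14\tanh(2\eta\ell_k).$$
Let $p=P(A=a)$. Every $m_k$ with $k\le K$ is zero and $\mathbb E\lambda_K=1$, so
$$\sigma_Z^2=\mathbb E\lambda_K^2=p^{-1}+p\operatorname{var}(\lambda_K\mid A=a).$$
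Each $\pi_k$ lies in $[\frac14,\frac34]$. As $\eta\to0$, it equals $\frac12(1+\eta\,\mathbb E[\ell_k\mid X_{Z_{[k]}}])+O(\eta^2)$ in $L^2$. The density ratio of the non-treatment variables given $A=a$ is bounded and tends to one. Hence
$$\sigma_Z^2=p^{-1}+2^K\eta^2\operatorname{var}\xi_Z+o(\eta^2),\qquad\xi_Z=\sum_k\mathbb E[\ell_k\mid X_{Z_{[k]}}].$$
The same expansion holds for $O$, with the same $p$. Under this law, $X_{D\setminus N_k}$ is independent of $X_{N_k\setminus A}$ given $X_{O_k}$. Therefore $\xi_O=\mathbb E[\sum_k\ell_k\mid X_{O_{[K]}}]$.

By (i), we can write
$$X_x=\omega+\sum_{k<K}\zeta_k+\varepsilon .$$
Here $\varepsilon$ is the residual from regressing $X_x$ on $X_{Z_{[K]}}$, the term $\omega$ is linear in $X_{Z_{[K]}\cap O_{[K]}}$, and $\zeta_k$ is linear in $X_{Z_{[k]}\cap\mathrm{Pa}(A_k)}$. Choose $\ell_K=X_x$ and $\ell_k=-\zeta_k$ for $k<K$. Then
$$\xi_Z=\omega,\qquad\xi_O=\omega+\mathbb E[\varepsilon\mid X_{O_{[K]}}].$$
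The two terms of $\xi_O$ are uncorrelated. The second is nonzero, because $\operatorname{cov}(\varepsilon,X_w)\ne0$ by (ii). So $\operatorname{var}\xi_Z<\operatorname{var}\xi_O$, and any sufficiently small $\eta>0$ works. ∎

### 6.3 Existence of an optimal set

We need two graphical lemmas, which are proved in Appendix B.

**Lemma 14.** Let $K=2$, suppose that (7) holds, and let $Z$ be a sequential back-door set. Put $Z'=Z_1\cap\mathrm{An}(\{A_1\}\cup O_1)$. Then
$$A_1\perp_{\mathcal G}O_1\mid Z'\qquad\text{and}\qquad A_2\perp_{\mathcal G}O_1\mid Z'\cup O_2\cup\{A_1\}.$$

**Lemma 15.** Given a connected undirected graph $\Gamma$ with distinct vertices $s,t,q$, one can construct in polynomial time a DAG with three treatments and the following properties.

(a) $O$ is optimal among sequential back-door sets if and only if $\Gamma$ has no induced path from $s$ to $t$ through $q$.

(b) Every valid set is a sequential back-door set.

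*Proof of Theorem 12.* (a) Suppose that $w\in O_k\setminus Z_{[k]}$. Copy a fair coin $X_w$ to $Y$ along a directed path whose other vertices lie in $D\setminus N_k$. Let all other variables be independent fair coins. Then $Z$ and $O$ have the same weights, while $\beta_k=X_w$ and $m_k=\frac12$. By (5), $\sigma_Z^2>\sigma_O^2$. So an optimal $Z$ has $O_k\subseteq Z_{[k]}$ for all $k$. It then satisfies (6), and Lemma 10 shows that $O$ is optimal too.

(b) If $D_k\ne\emptyset$ for some $1\le k<K$, then its last vertex lies in $O_{k+1}\setminus N_1$. By (a), every optimal set contains this vertex, and it cannot belong to $Z_1$. If all these stages are empty, then $O_1=\dots=O_K$, so $O$ is time independent. In this case (4) implies (6), and $O$ is optimal by Lemma 10.

(c) Suppose first that (7) fails. Take $Z_1=\mathrm{Pa}(A_1)$ and $Z_{[2]}=\mathrm{Pa}(A_1)\cup O_2$, which satisfy (4). There is a path from $A_2$ to $O_1$ that is open given $Z_{[2]}\cup\{A_1\}$. It lies in $N_2\cup\{A_2\}$, so it starts with an edge into $A_2$. It avoids $A_1$, because $A_1$ and all its parents are conditioned on. For the same reason, each of its colliders reaches $Z_{[2]}$ without passing through $A_1$. Lemma 13 applies with $U=N_2\setminus\{A_1\}$. Hence $O$ is not optimal, and by (a) no set is.

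Now suppose that (7) holds, and let $Z$ be any sequential back-door set. Condition (6) holds for $i=1$. By (5) and Lemma 10, it suffices to show that $\mathbb E[\lambda_2^2h_2]\ge\mathbb E[(\lambda_2^O)^2h_2]$.

Take $Z'$ from Lemma 14 and put $S=Z'\cup O_2\cup A$. Let $f$ be a bounded function of $X_{Z'\cup O_2}$. Using (4) for $k=2$, then Lemma 8, and then (4) for $k=1$, we obtain
$$\mathbb E[\lambda_2f]=\mathbb E[\lambda_1f]=\mathbb E\big[\lambda_1\,\mathbb E_Q[f\mid X_{Z'\cup O_1}]\big]=\mathbb E_Qf .$$
Thus $\mathbb E[\lambda_2\mid X_S]=r_S$.

The same calculation applies to the set $\tilde Z$ with $\tilde Z_{[k]}=Z'\cup O_{[k]}$. By Lemma 14, its weight $\tilde\lambda_2$ is a function of $X_S$, so $\tilde\lambda_2=r_S$. Jensen's inequality and Lemma 10, applied to $\tilde Z$, now give
$$\mathbb E[\lambda_2^2h_2]\ge\mathbb E[\tilde\lambda_2^2h_2]\ge\mathbb E[(\lambda_2^O)^2h_2].$$

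(d) Deciding whether a graph has an induced path from $s$ to $t$ through $q$ is NP-complete (Fellows, 1989; Bienstock, 1991; see also Haas and Hoffmann, 2006). The claim follows from part (a) and Lemma 15. ∎

## 7. Example

Consider the DAG with edges
$$1\to A_1,\quad1\to2,\quad\{2,A_1\}\to3,\quad3\to A_2,\quad\{3,A_2\}\to4,\quad\{3,4,A_2\}\to Y .$$
Here $H(1)=\mathrm{Pa}(2)$ and $H(4)=\mathrm{Pa}(Y)$. The buckets are as follows.

| Bucket | Tail | Head |
|---|---|---|
| $(1,2)$ | $\emptyset$ | $\{2\}$ |
| $(3)$ | $\{2,A_1\}$ | $\{2,A_1,3\}$ |
| $(4,Y)$ | $\{3,A_2\}$ | $\{3,A_2,Y\}$ |

The confounder $X_1$ and the mediator $X_4$ are uninformative. The efficient g-formula is
$$\Psi=\int y\,P(dy\mid x_3,a_2)\,P(dx_3\mid x_2,a_1)\,P(dx_2).$$

We have $O_1=\{2\}$ and $O_2=\{3\}$, and (7) holds. So $O$ is optimal among sequential back-door sets. However, no adjustment set is efficient, because $A_1\in U_4\setminus\mathrm{Pa}(4)$.

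Adding the edge $2\to A_2$ violates (7), and then no sequential back-door set is optimal. Adding instead edges from $2$ and $A_1$ to both $4$ and $Y$ gives $\mathrm{Pa}(v)=U_v$ for all $v\in D$, and then $O$ is efficient.

## 8. Discussion

For joint interventions in a causal DAG, the informative variables and the efficiency of adjustment can both be read from the graph in polynomial time. Optimality within the class of adjustment sets is harder, although $O$ is the only candidate among sequential back-door sets. The difficulty comes from covariates that are useful at one stage and must then remain in the history, where they can inflate later weights.

Our results have several limits. For $K\ge3$, Lemmas 10 and 13 give a sufficient and a necessary condition for $O$ to be optimal, but we do not give one condition that is both. Parts (a)–(c) of Theorem 12 are proved for sequential back-door sets, and not for all valid sets. We treat the mean under one static intervention. Since $V^*$ does not depend on $a$, it suffices for any contrast of such means, but it need not be minimal for a given contrast. Finally, our statements concern influence functions. With continuous variables, estimators that attain them require the usual conditions on nuisance estimation.

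## Appendix A. Proofs for the preliminaries

### A.1 Proof of Lemma 1

(a) Let $F$ be a fair coin, and draw $X$ from $P$ if $F=0$ and from $Q$ if $F=1$. The joint law is Markov to $\mathcal G^F$, and the probability of $F=1$ given $X_S$ is $r_S/(1+r_S)$. So the first separation gives $r_S=r_{S'}$. Under $Q$, the treatments are constant and $X_D$ is Markov to $\mathcal G_D$. So the second separation gives $b_S=b_{S'}$ almost surely under $Q$.

(b) Transitivity follows from contraction, and $[S]\preceq S$ follows from intersection.

(c) In both graphs, $U\setminus\mathrm{Pa}(v)$ is d-separated from $v$ by the parents of $v$. By composition and weak union, $v$ can be added to the conditioning set of both separations. ∎

### A.2 Proof of Lemma 2

The hypothesis says that $P(x_s\mid x_{S\setminus\{s\}})=Q(x_s\mid x_{S\setminus\{s\}})$ whenever all treatments in $S$ equal 1. The right-hand side does not involve the treatment mechanisms, so neither does the left-hand side. Exchanging the two labels of a treatment maps the set of binary laws onto itself. The same conclusion therefore holds for every value of the treatments in $S$.

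In a binary law Markov to $\mathcal G^F$, the conditional laws given $F=0$ and $F=1$ differ only in their treatment mechanisms. Hence $X_s$ is independent of $F$ given $X_{S\setminus\{s\}}$ in every such law. Meek's theorem gives the d-separation. ∎

### A.3 Proof of Lemma 3

If $u=Y$, then $W=\emptyset$ and there is nothing to choose. Otherwise, let a vertex of $D$ after $u$ equal 1 exactly when two conditions hold: its parents in $W$ agree with $w$, and its parents in $D$ from $u$ onward equal 1.

Every vertex of $W\cup\{u\}$ has a child in $D$ after $u$, and that child has a directed path in $D$ to $Y$. Hence $Y=X_u\mathbb 1\{X_W=w\}$. The formula for $M_{\mathrm{Fa}(u)}$ follows because $W$ precedes $u$.

If $S$ contains no vertex after $u$, then the law of $X_S$ does not involve the later mechanisms, and $M_S$ is a polynomial in them. Identities therefore extend to deterministic mechanisms by continuity. ∎

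## Appendix B. Proofs for graphical results

### B.1 Proof of Proposition 5

Write $B=(u_1,\dots,u_l)$ and $T=T(B)$.

(a) We have $\mathrm{Pa}(u_{i+1})=H(u_i)\subseteq\mathrm{Fa}(u_i)$. So all parents of $B$ outside $B$ are parents of $u_1$. These precede every vertex of $B$.

(b) If $Y\in B$, then $Y=u_l\in H(B)$. Next, let $u_i\to v$ with $v\in D\setminus B$. A directed path from $v$ into $B$ would pass through $T$, which is impossible by (a). So a directed path $u_i\to v\to\dots\to Y$ in $D$ meets $B\cup T$ only in $u_i$. Hence $u_i$ is not removable from any later set $\mathrm{Fa}(u_{i'})$ that contains it. By induction, $u_i\in H(u_l)$.

(c) Let $C_i=T\cup\{u_1,\dots,u_i\}$. Then $H(u_1)\preceq C_1$. If $\mathrm{Pa}(u_{i+1})=H(u_i)\preceq C_i$, then parts (b) and (c) of Lemma 1 give $H(u_{i+1})\preceq C_{i+1}$. Thus $M_{B\cup T}=M_{H(B)}$. Since $H(B)\subseteq B^*\cup T\subseteq B\cup T$, the tower property completes the proof. ∎

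### B.2 Proof of Lemma 14

Let $I_1=\mathrm{An}(\{A_1\}\cup O_1)$ and $I_2=\mathrm{An}(A\cup O_2)$, with moral graphs $\mathcal M_1$ and $\mathcal M_2$. We have $I_1\subseteq I_2$, $I_1\cap D=D_0$ and $I_2\cap D=D_0\cup D_1$. The set $Z_1$ separates $A_1$ from $O_1$ in a moral graph that contains $\mathcal M_1$. Hence $Z'$ separates them in $\mathcal M_1$, which is the first claim.

Both (7) and the second claim are separations in $\mathcal M_2$. Suppose that a path from $w\in O_1$ to $A_2$ in $\mathcal M_2$ avoids $Z'\cup O_2\cup\{A_1\}$. We may assume that $w$ is its only vertex in $O_1$. By (7), the path meets $\mathrm{Pa}(A_1)$. Let $\gamma$ be its segment from $w$ to the first such vertex $p$.

Put $J=I_2\setminus(I_1\cup D)$. A vertex of $J$ is not an ancestor of $A_1$. It is not an ancestor of $O_2$ either, since it would then lie in $D$. So it has a directed path to $A_2$ within $J$. The set $J$ is disjoint from the conditioning set of (7). Consequently, no vertex of $\gamma$ before $p$ lies in $J$ or has a child in $J$.

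Each edge of $\gamma$ therefore lies within $\mathrm{Fa}(c)$ for some $c\in I_1\cup D_1$. If $c\in D_1$, both ends of the edge lie in $D_1\cup O_1\cup\{A_1\}$. Now traverse $\gamma$ backward from $p\in I_1$. A vertex of $\gamma$ in $I_1$, other than $w$, is outside $D_1\cup O_1\cup\{A_1\}$. So the edge before it has $c\in I_1$ and belongs to $\mathcal M_1$, and the preceding vertex is again in $I_1$.

Thus $\gamma$, followed by $p\to A_1$, joins $w$ to $A_1$ in $\mathcal M_1$ and avoids $Z'$. This contradicts the first claim. ∎

### B.3 Proof of Lemma 15

Make every vertex of $\Gamma$ a source. For each edge $e=uv$ of $\Gamma$, add a vertex $c_e$ and edges $u\to c_e\leftarrow v$. Let $C'$ be the set of $c_e$ with $q\in e$, and let $C$ be the set of the others. Add vertices $L,A_1,A_2,A_3,Y$ and the edges
$$t\to A_1,\quad C'\to A_2,\quad t\to A_3,\quad\{s,A_2\}\to L,\quad C\cup\{L,A_1,A_3\}\to Y .$$
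Then $O_1=O_2=C\cup\{s\}$ and $O_3=C\cup\{L\}$.

For a set $Z$ with $Z_{[k]}\subseteq N_k$, let $\mathcal M_k$ be the moral graph of $\mathrm{An}(A_{[k]}\cup O_k\cup Z_{[k]})$. The separation in (4) is read in $\mathcal M_k$. The graph $\mathcal M_1$ contains every edge of $\Gamma$ not incident to $q$. The graphs $\mathcal M_2$ and $\mathcal M_3$ contain all of $\Gamma$ and join each $c_e$ to the ends of $e$. The only neighbor of $A_1$, and of $A_3$, is $t$.

(a) Suppose that $\gamma$ is an induced path from $s$ to $t$ through $q$. Let $Z_1$ consist of $C$ and the vertices of $\Gamma$ off $\gamma$. Let $Z_2=C'$ and $Z_3=\{L\}$.

Condition (4) holds for $k=1$, because $\gamma$ has no chord and its edges at $q$ are absent from $\mathcal M_1$. It holds for $k=2$ because $\mathrm{Pa}(A_2)\subseteq Z_{[2]}$, and for $k=3$ because $O_3\subseteq Z_{[3]}$. Let $U$ consist of the vertices of $\gamma$ and the $c_e$ of its edges. Lemma 13 applies with $x=t$ and $w=s$, so $O$ is not optimal.

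Conversely, suppose that $O$ is not optimal. By Lemma 10, some sequential back-door set $Z$ violates (6). This can happen only at $i=3$, and only through the vertex $s$. Take a shortest path from $s$ to $t$ in $\mathcal M_3$ that avoids $Z_{[3]}\cup A$.

- By (4) for $k=3$, the path avoids $C\cup\{L\}$.
- It also avoids $C'$. Otherwise its initial segment would join $s$ to $A_2$ in $\mathcal M_2$, contradicting (4) for $k=2$. So it is a path in $\Gamma$, and it is induced because it is shortest.
- It passes through $q$. Otherwise it would join $s$ to $A_1$ in $\mathcal M_1$, contradicting (4) for $k=1$.

(b) Let $Z$ be valid. Let every treatment other than $A_k$ take its assigned value with probability one. This shows that $Z_{[k]}$ is a valid adjustment set for $A_k$ alone, in the graph with the other treatments deleted. By Shpitser, VanderWeele and Robins (2010), such a set contains no vertex on a directed path from $A_k$ to $Y$, and it blocks every other path between them. Hence $L\notin Z_{[2]}$, so $Z_{[k]}\subseteq N_k$ for all $k$. Moreover, $A_k$ is d-separated from $O_k$ by $Z_{[k]}$ in that smaller graph.

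For $k=1$ this is (4). For $k=2$ it also gives (4), since $A_1$ is a leaf of $\mathcal M_2$. For $k=3$, suppose that a path from $A_3$ to $O_3$ in $\mathcal M_3$ avoids $Z_{[3]}\cup\{A_1,A_2\}$. This path is absent from the moral graph for the smaller graph. It must therefore use a vertex $c\in C'\setminus Z_{[3]}$, or an edge $e$ of $\Gamma$ with $c=c_e\in C'\setminus Z_{[3]}$.

Follow the path from there to its end, stopping at $s$ if it ends in $L$. This joins $c$ to $O_2$ in $\mathcal M_2$ while avoiding $Z_{[2]}\cup\{A_1\}$. Since $c\to A_2$, it contradicts (4) for $k=2$. ∎
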